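\documentclass[11pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\duality}[2]{\langle #1,#2\rangle}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PF}{\mathit{PF}}
\newcommand{\PM}{\mathit{PM}}
\newcommand{\CV}{\mathit{CV}}
\newcommand{\VN}{\mathit{VN}}
\newcommand{\pcb}{{\rm pcb}}
\newcommand{\dd}{\,{\rm d}}

\title{Multi-norms and the amenability of algebras\\ of convolution operators on $L^p(G)$}
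\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $1<p<\infty$ and $p\ne2$. We show that an arbitrary locally compact group $G$ is amenable if and only if its algebra $\PF_p(G)$ of $p$-pseudofunctions is amenable, and if and only if $\PM_p(G)$ or $\CV_p(G)$ is Connes-amenable. This was known for inner amenable groups, and it is false for $p=2$. More generally, $G$ is amenable as soon as $\CV_p(G)$ is the range of a $p$-completely bounded projection on $\B(L^p(G))$. The proofs rest on the weak compactness of multi-bounded sets.

(2020) Subject classification: 43A07, 43A15, 46H25, 47L10.
\end{abstract}

\section{Introduction}

\noindent Let $G$ be a locally compact group, and suppose that $1<p<\infty$. The algebra $L^1(G)$ acts on $L^p(G)$ by left convolution. The norm closure of the resulting algebra of operators is the algebra $\PF_p(G)$ of $p$-pseudofunctions, and its weak$^*$ closure is the algebra $\PM_p(G)$ of $p$-pseudomeasures. Both lie in the algebra $\CV_p(G)$ of all operators that commute with right translations. By a theorem of Johnson \cite{Johnson}, the amenability of $G$ is equivalent to that of the Banach algebra $L^1(G)$. Hence, when $G$ is amenable, $\PF_p(G)$ is amenable and $\PM_p(G)$ is Connes-amenable. Our concern is with the converse problem: do these algebras still detect the amenability of $G$?

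For $p=2$, the algebras are $C^*_r(G)$ and $\VN(G)$, and the answer is well understood. It is positive for discrete groups, and indeed for all inner amenable groups, by the work of Lau and Paterson \cite{LP}. It is negative in general: Connes \cite{Connes} showed that $\VN(G)$ is injective for each connected, second countable group, and $C_r^*(SL(2,\mathbb R))$ is an amenable Banach algebra.

For $p\neq2$, the known results have paralleled the positive half of this picture. Runde proved that an \emph{inner amenable} group $G$ is amenable whenever $\PM_p(G)$ is Connes-amenable; see \cite[\S5]{Runde01} and \cite[\S4.4]{Runde02}. Gardella and Thiel \cite{GT} proved that a \emph{discrete} group is amenable if and only if one of several $L^p$-completions of its group algebra is amenable. These theorems leave open the question whether the extra hypothesis on $G$ is needed when $p\ne2$. The hypothesis is a serious restriction; for example, no connected, non-amenable group is inner amenable \cite{LR}. We know of no earlier result that covers all locally compact groups for even one value of $p\in(1,\infty)$.

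We shall show that no extra hypothesis is needed. For every locally compact group $G$ and every $p\in(1,\infty)$ with $p\neq2$, we have
\[
\PF_p(G)\text{ is amenable}\iff \PM_p(G)\text{ is Connes-amenable}\iff G\text{ is amenable}\,.
\]
Thus $2$ is the only exceptional exponent. In fact, we shall prove that $G$ is amenable whenever there is a $p$-completely bounded projection from $\B(L^p(G))$ onto $\CV_p(G)$; this projection need not be contractive, and it need not be a module map. For $p=2$, such a projection exists exactly when $\VN(G)$ is injective, by theorems of Christensen and Sinclair \cite{CS} and of Pisier \cite{Pisier95}.

The method comes from the paper \cite{DDPR} of Dales, Daws, Pham, and Ramsden, who proved that $L^p(G)$ is an injective $L^1(G)$-module only when $G$ is amenable. They evaluate a splitting map on functions supported near the identity, and obtain in the limit a functional on $L^\infty(G)$. An average over choices of sign shows that the orbit of this functional is `multi-bounded'. Multi-bounded sets are relatively weakly compact, and so a fixed point theorem supplies an invariant mean. Their theorem does not itself apply to our problem, as is clear from the fact that it holds for $p=2$. The difficulty is that we must control functions supported on the conjugates $s^{-1}Vs$ of a small neighbourhood $V$, and these conjugates may have very different shapes. Our new ingredient, in \S\ref{summing}, is an inequality that is insensitive to the shape. It gives multi-boundedness with an exponent $q$ such that $1/q=\abs{1/p-1/2}$, and this exponent is finite precisely when $p\neq2$.

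The main theorems are in \S\ref{projections} and \S\ref{algebras}. We conclude, in \S\ref{coamenable}, with a corresponding characterization of the co-amenable closed subgroups of $G$.

\section{Background and notation}

\noindent We collect here our conventions and the published results on which the proofs depend.

\subsection{Banach spaces}

\noindent The dual of a Banach space $E$ is $E'$, and all dualities $\duality{\cdot}{\cdot}$ are bilinear. We write $\B(E)$ for the algebra of bounded operators on $E$, $T'$ for the dual of an operator $T$, and $\Sp^c$ for the commutant of a subset $\Sp$ of $\B(E)$. The index conjugate to $p$ is $p'$. When $E$ is reflexive, $\B(E)$ carries its weak$^*$ topology as the dual of $E\widehat\otimes E'$.

The symbol $\E$ denotes the average over all choices of finitely many signs $\varepsilon_k=\pm1$. By Khintchine's inequality, for each $r\in[2,\infty)$ there is a constant $B_r$ such that
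\begin{equation}\label{khintchine}
\Big(\E\Big|\sum_k\varepsilon_kz_k\Big|^r\Big)^{1/r}\le B_r\Big(\sum_k\abs{z_k}^2\Big)^{1/2}
\end{equation}
for all finite families of complex numbers $z_k$.

We shall use the following criterion \cite{Kaijser}. Suppose that a subset $F$ of $X'$ separates the points of a Banach space $X$, and that the closed unit ball of $X$ is compact in the topology $\sigma(X,F)$. Then $X$ is canonically the dual of the closed linear span of $F$.

Now let $E$ be an $L^p$-space, where $1<p<\infty$. An $n\times n$ matrix with entries in $\B(E)$ is normed as an operator on $\ell^{\,p}_n(E)$. For the following notion, see \cite{Pisier90} and \cite{Daws}.

\begin{definition}
Let $\Sp$ be a linear subspace of $\B(E)$. A linear map $P:\Sp\to\B(E)$ is \emph{$p$-completely bounded} if there is a constant $C$ such that
\[
\norm{[P(T_{ij})]}\le C\,\norm{[T_{ij}]}
\]
for all square matrices $[T_{ij}]$ over $\Sp$. The least such $C$ is $\norm{P}_{\pcb}$.
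\end{definition}

Set $C=\norm P_{\pcb}$, and take $T_1,\dots,T_n\in\Sp$. By considering matrices with just one non-zero column, or just one non-zero row, we obtain the two implications
\begin{align}
\sum_j\norm{T_j\xi}_p^p\le\norm\xi_p^p\ \ (\xi\in E)\quad&\Longrightarrow\quad\sum_j\norm{P(T_j)\xi}_p^p\le C^p\norm\xi_p^p\ \ (\xi\in E)\,,\label{column}\\
\sum_j\norm{T_j'\eta}_{p'}^{p'}\le\norm\eta_{p'}^{p'}\ \ (\eta\in E')\quad&\Longrightarrow\quad\sum_j\norm{P(T_j)'\eta}_{p'}^{p'}\le C^{p'}\norm\eta_{p'}^{p'}\ \ (\eta\in E')\,.\label{row}
\end{align}
The dual of the matrix $[T_{ij}]$ is $[T_{ji}']$, and so the map $T'\mapsto P(T)'$ is $p'$-completely bounded on the subspace $\{T':T\in\Sp\}$ of $\B(E')$.

\subsection{Amenable Banach algebras}

\noindent Our reference for this material is \cite{Runde02}. A Banach algebra $A$ is \emph{amenable} if each continuous derivation from $A$ into a dual Banach $A$-bimodule is inner. Amenability passes to the closure of the range of a continuous homomorphism.

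Let $A$ be a weak$^*$-closed subalgebra of $\B(E)$, where $E$ is reflexive. A dual Banach $A$-bimodule $X$ is \emph{normal} if the maps $a\mapsto a\cdot x$ and $a\mapsto x\cdot a$ are weak$^*$-continuous for each $x\in X$. The algebra $A$ is \emph{Connes-amenable} if each weak$^*$-continuous derivation from $A$ into a normal, dual Banach $A$-bimodule is inner. It is immediate that $A$ is Connes-amenable if it has a weak$^*$-dense, amenable, norm-closed subalgebra.

\subsection{Convolution operators on $L^p(G)$}

\noindent Throughout, $G$ is a locally compact group, with identity $e$, left Haar measure $m$, and modular function $\Delta$; no countability condition is imposed. The space of continuous functions of compact support is $C_{00}(G)$. For a function $\xi$ on $G$, set
\[
(\lambda(s)\xi)(x)=\xi(s^{-1}x)\,,\qquad(\rho_r(s)\xi)(x)=\Delta(s)^{1/r}\xi(xs)\qquad(s,x\in G,\ 1<r<\infty)\,.
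\]
Each $\lambda(s)$ is an isometry on every space $L^p(G)$, and $\lambda(s)'=\lambda(s^{-1})$. Each $\rho_r(s)$ is bounded on every $L^p(G)$, is an isometry on $L^r(G)$, and commutes with $\lambda(G)$. For $g\in L^1(G)$, we write $\lambda(g)$ for the operator of left convolution by $g$.

The algebras $\PF_p(G)$ and $\PM_p(G)$ are the norm closure and the weak$^*$ closure of $\lambda(L^1(G))$ in $\B(L^p(G))$, and $\CV_p(G)=\rho_p(G)^c$. Thus $\PF_p(G)\subset\PM_p(G)\subset\CV_p(G)$. Herz \cite{Herz73} proved that $\PM_p(G)=\CV_p(G)$ when $G$ is amenable. For $S\in\CV_p(G)$, we have $S'\in\CV_{p'}(G)$, and
\begin{equation}\label{balance}
\duality{S\rho_2(t)\xi}{\rho_2(t)\eta}=\duality{S\xi}{\eta}\qquad(t\in G,\ \xi\in L^p(G),\ \eta\in L^{p'}(G))\,,
\end{equation}
because $S$ commutes with $\rho_2(t)$ and $\Delta(t)\int h(xt)\dd m(x)=\int h\dd m$ for $h\in L^1(G)$.

For $f\in L^\infty(G)$, we write $s\cdot f=\lambda(s)f$, and $M_f$ is the operator of multiplication by $f$. Thus
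\begin{equation}\label{covariance}
M_{s\cdot f}\lambda(s)=\lambda(s)M_f\qquad(s\in G)\,.
\end{equation}
By an \emph{invariant algebra} on $G$ we mean a $C^*$-subalgebra $\X$ of $L^\infty(G)$ that contains $1$ and is stable under each map $f\mapsto s\cdot f$. The group acts on $\X'$ by $\duality{f}{s\cdot\Lambda}=\duality{s^{-1}\cdot f}{\Lambda}$. A \emph{left-invariant mean} on $\X$ is a positive functional $\Lambda$ with $\duality1\Lambda=1$ that is fixed by this action, and $G$ is \emph{amenable} if $L^\infty(G)$ has such a mean.

\subsection{Multi-bounded sets}

\noindent Let $\X$ be an invariant algebra. By Kakutani's theorem, the Banach lattice $\X'$ can be identified with $L^1(\Omega)$ for some measure space $\Omega$.

\begin{definition}
Suppose that $1\le r\le q<\infty$. A subset $B$ of $\X'$ is \emph{$(r,q)$-multi-bounded} if there is a constant $C$ such that
\[
\Big(\sum_{j=1}^n\abs{\duality{f_j}{\Lambda_j}}^q\Big)^{1/q}\le C
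\]
whenever $n\in\N$, $\Lambda_1,\dots,\Lambda_n\in B$, and $f_1,\dots,f_n\in\X$ with $\sum_j\abs{f_j}^r\le1$.
\end{definition}

The weak $r$-summing norm of $(f_1,\dots,f_n)$ in a commutative $C^*$-algebra is $\norm{(\sum_j\abs{f_j}^r)^{1/r}}_\infty$. Hence, by \cite[Lemma 5.3]{DDPR}, the definition says exactly that $B$ is multi-bounded for the $(r,q)$-multi-norm of Dales and Polyakov. The next result is therefore a case of \cite[Corollary 5.8]{DDPR}.

\begin{theorem}\label{compact}
For $1\le r\le q<\infty$, each $(r,q)$-multi-bounded subset of $\X'$ is relatively weakly compact.\qed
\end{theorem}

We shall combine this with the Dunford--Pettis theorem, in the following form \cite[\S2.5]{MN}: for each relatively weakly compact subset $B$ of $L^1(\Omega)$ and each $\delta>0$, there is a positive $\alpha\in L^1(\Omega)$ such that
\begin{equation}\label{DP}
\norm{(\abs\Lambda-\alpha)^+}\le\delta\qquad(\Lambda\in B)\,.
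\end{equation}

\section{A summing inequality for convolution operators}\label{summing}

\noindent The result of this section is the only place where the condition that $p\neq2$ is used. Like \cite[Lemma 9.3]{DDPR}, it extracts the diagonal of an array by averaging over signs. Before doing so, we replace each test function by a random sum of its right translates. This spreads the function over a fixed compact set, and so all the resulting functions overlap, however they were concentrated at the outset. Square functions of translates were used by Herz \cite{Herz71} to compare convolution operators for different exponents.

\begin{proposition}\label{key}
Suppose that $1<p<2$, define $q$ by $1/q=1/p-1/2$, and let $U$ be a compact neighbourhood of $e$ in $G$. Then there is a constant $\kappa$, depending only on $G$, $U$, and $p$, with the following property. Let $n\in\N$ and $C>0$, and let $S_1,\dots,S_n\in\CV_p(G)$ satisfy
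\begin{equation}\label{hyp}
\sum_{j=1}^n\norm{S_j\xi}_p^p\le C^p\norm\xi_p^p\qquad(\xi\in L^p(G))\,.
\end{equation}
Let $\zeta_1,\dots,\zeta_n\in C_{00}(G)$ be supported in $U$, with $\norm{\zeta_j}_2=1$ for each $j$. Then
\[
\Big(\sum_{j=1}^n\abs{\duality{S_j\zeta_j}{\zeta_j}}^q\Big)^{1/q}\le\kappa\,C\,.
\]
\end{proposition}

\begin{proof}
Set $W=UU^{-1}$ and $b=2\max_U\Delta/m(U)$. For $t\in U$, each function $\rho_2(t)\zeta_j$ vanishes outside $W$. By the left-invariance of $m$, we have
\[
\frac1{m(U)}\int_U\abs{(\rho_2(t)\zeta_j)(x)}^2\dd m(t)=\frac1{m(U)}\int_U\Delta(t)\abs{\zeta_j(xt)}^2\dd m(t)\le\frac b2\qquad(x\in G)\,.
\]
The maps $t\mapsto\abs{\rho_2(t)\zeta_j}^2$ are continuous from $U$ into $C(W)$, and so these integrals can be approximated by Riemann sums, uniformly in $x$ and $j$. Thus there are $t_1,\dots,t_N\in U$ and $w_1,\dots,w_N\geq0$ with $\sum_kw_k=1$ such that
\begin{equation}\label{square}
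\sum_{k=1}^Nw_k\abs{\rho_2(t_k)\zeta_j}^2\le b\,\chi_W\qquad(j=1,\dots,n)\,.
\end{equation}

For each choice of the $nN$ signs $\varepsilon_{jk}$, define
\[
\theta_j=\sum_{k=1}^N\varepsilon_{jk}\,w_k^{1/2}\rho_2(t_k)\zeta_j\qquad(j=1,\dots,n)\,.
\]
Set $a_j=\duality{S_j\zeta_j}{\zeta_j}$. Then $\E\duality{S_j\theta_i}{\theta_j}=0$ when $i\ne j$, whilst \eqref{balance} gives
\[
\E\duality{S_j\theta_j}{\theta_j}=\sum_{k=1}^Nw_k\duality{S_j\rho_2(t_k)\zeta_j}{\rho_2(t_k)\zeta_j}=a_j\,.
\]
Take $c,d\in\mathbb C^n$ with $\norm c_2\le1$ and $\norm d_{p'}\le1$, and set $\theta=\sum_ic_i\theta_i$. By \eqref{hyp} and H\"older's inequality,
\begin{equation}\label{holder}
\Big|\sum_jc_jd_ja_j\Big|=\Big|\E\sum_jd_j\duality{S_j\theta}{\theta_j}\Big|
\le C\,\big(\E\norm\theta_p^p\big)^{1/p}\Big(\sum_j\abs{d_j}^{p'}\,\E\norm{\theta_j}_{p'}^{p'}\Big)^{1/p'}.
\end{equation}

We estimate the two averages pointwise. It follows from \eqref{square} that $\E\abs{\theta(x)}^2\le b\,\chi_W(x)$ for each $x\in G$. Since $p<2$, this implies that
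\[
\big(\E\norm\theta_p^p\big)^{1/p}\le b^{1/2}m(W)^{1/p}\,.
\]
Similarly, \eqref{khintchine} and \eqref{square} show that
\[
\big(\E\norm{\theta_j}_{p'}^{p'}\big)^{1/p'}\le B_{p'}\,b^{1/2}m(W)^{1/p'}\qquad(j=1,\dots,n)\,.
\]
Hence the right-hand side of \eqref{holder} is at most $\kappa C$, where $\kappa=B_{p'}\,b\,m(W)$.

Finally, $1/q'=1/2+1/p'$, and so every element of the closed unit ball of $\ell^{\,q'}_n$ has the form $(c_jd_j)$ for some $c$ and $d$ as above. By duality, $\norm{(a_j)}_q\le\kappa C$.
\end{proof}

\section{Multi-bounded families and invariant means}

\noindent It is shown in \cite[Lemma 8.2 and Theorem 8.4]{DDPR} that $G$ is amenable if some non-zero functional on $L^\infty(G)$ has a multi-bounded orbit. Since our projections will not be module maps, we need a version of this theorem in which the functional is allowed to vary with the group element. The second half of the proof is a standard Hilbert space argument.

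\begin{theorem}\label{twosets}
Let $\X$ be an invariant algebra on $G$, and let $(\Lambda_s:s\in G)$ be a family in $\X'$ with $\duality1{\Lambda_s}=1$ for each $s\in G$. Suppose that each of the two sets
\[
\{\Lambda_s:s\in G\}\qquad\text{and}\qquad\{s^{-1}\cdot\Lambda_s:s\in G\}
\]
is $(r,q)$-multi-bounded for some $r,q$ with $1\le r\le q<\infty$, not necessarily the same for both sets. Then $\X$ has a left-invariant mean.
\end{theorem}

\begin{proof}
We identify $\X'$ with $L^1(\Omega)$, on which $G$ acts by isometric lattice automorphisms. By Theorem \ref{compact} and \eqref{DP}, there are positive elements $\alpha,\beta\in L^1(\Omega)$ such that
\[
\norm{(\abs{s^{-1}\cdot\Lambda_s}-\alpha)^+}\le\tfrac13\,,\qquad\norm{(\abs{\Lambda_s}-\beta)^+}\le\tfrac13\qquad(s\in G)\,.
\]
The first inequality can be rewritten as $\norm{(\abs{\Lambda_s}-s\cdot\alpha)^+}\le1/3$. Now $\norm{\Lambda_s}\ge1$ and
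\[
\abs{\Lambda_s}\le\big((s\cdot\alpha)\wedge\beta\big)+(\abs{\Lambda_s}-s\cdot\alpha)^++(\abs{\Lambda_s}-\beta)^+\,,
\]
and therefore
\begin{equation}\label{overlap}
\int_\Omega(s\cdot\alpha)^{1/2}\beta^{1/2}\ge\norm{(s\cdot\alpha)\wedge\beta}\ge\tfrac13\qquad(s\in G)\,.
\end{equation}

For positive $\gamma,\delta\in L^1(\Omega)$, the function $(\gamma\delta)^{1/2}$ is the infimum of the functions $(t\gamma+t^{-1}\delta)/2$ over all rational $t>0$. Its integral is thus unchanged when $\gamma$ and $\delta$ are replaced by $s\cdot\gamma$ and $s\cdot\delta$. This means that $\gamma^{1/2}\mapsto(s\cdot\gamma)^{1/2}$ is a bijection of the positive cone of the real Hilbert space $L^2_{\mathbb R}(\Omega)$ that preserves inner products. It therefore extends to an orthogonal operator $O_s$, and $O_sO_t=O_{st}$ for $s,t\in G$.

Let $K$ be the closed convex hull of $\{O_s\alpha^{1/2}:s\in G\}$. Then $K$ consists of positive functions, it is invariant under each $O_s$, and $0\notin K$ by \eqref{overlap}. The unique element $h$ of least norm in $K$ is fixed by each $O_s$. Hence $h^2$ is a non-zero, positive, invariant element of $\X'$, and $h^2/\norm{h^2}$ is a left-invariant mean.
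\end{proof}

\section{Projections onto $\CV_p(G)$}\label{projections}

\noindent For an invariant algebra $\X$ on $G$, we set
\[
\Sp_p(\X)={\rm lin}\,\{M_f\lambda(s):f\in\X,\ s\in G\}\subset\B(L^p(G))\,.
\]
By \eqref{covariance}, this space contains the operators $\lambda(s)M_f$, and $\{T':T\in\Sp_p(\X)\}=\Sp_{p'}(\X)$.

In the next proof, one functional is written in two ways, and is estimated once by rows and once by columns. Separate row and column estimates are familiar from the work of Haagerup and Pisier \cite{HP} and of Pisier \cite{Pisier95} on projections onto von Neumann algebras.

\begin{theorem}\label{main}
Let $\X$ be an invariant algebra on a locally compact group $G$, and suppose that $1<p<\infty$ and $p\neq2$. Suppose that there is a $p$-completely bounded map $P:\Sp_p(\X)\to\CV_p(G)$ such that $P(\lambda(s))=\lambda(s)$ for each $s\in G$. Then $\X$ has a left-invariant mean.
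\end{theorem}

\begin{proof}
The map $T'\mapsto P(T)'$ satisfies the same hypotheses with $p'$ in place of $p$, and so we may suppose that $p<2$. Set $C=\norm P_{\pcb}$, fix a compact neighbourhood $U$ of $e$, and let $q$ and $\kappa$ be as in Proposition \ref{key}. Note that $p<q<\infty$.

Let $\V$ be the set of relatively compact, open neighbourhoods of $e$, directed by reverse inclusion. For $V\in\V$, the function $m(V)^{-1/2}\chi_V$ has norm $1$ in $L^2(G)$, and the product of its norms in $L^p(G)$ and $L^{p'}(G)$ is $1$. By approximating this function, we obtain a non-negative $\xi_V\in C_{00}(G)$, supported in $V$, with
\[
\norm{\xi_V}_2=1\qquad\text{and}\qquad\norm{\xi_V}_p\norm{\xi_V}_{p'}\le2\,.
\]
For $s\in G$ and $V\in\V$, define $\Lambda_{s,V}\in\X'$ by
\[
\duality f{\Lambda_{s,V}}=\duality{P(M_f\lambda(s))\lambda(s^{-1})\xi_V}{\xi_V}\qquad(f\in\X)\,.
\]
Then $\norm{\Lambda_{s,V}}\le2C$. Also $\duality1{\Lambda_{s,V}}=\duality{\xi_V}{\xi_V}=1$, because $P$ fixes $\lambda(s)$. Choose an ultrafilter on $\V$ that refines the order filter, and let $\Lambda_s$ be the weak$^*$ limit of $(\Lambda_{s,V}:V\in\V)$ along this ultrafilter. Thus $\duality1{\Lambda_s}=1$ for each $s\in G$.

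We \emph{claim} first that $\{\Lambda_s:s\in G\}$ is $(p',p')$-multi-bounded. Take $s_1,\dots,s_n\in G$ and $f_1,\dots,f_n\in\X$ with $\sum_j\abs{f_j}^{p'}\le1$, and set $T_j=M_{f_j}\lambda(s_j)$. Then
\[
\sum_j\norm{T_j'\eta}_{p'}^{p'}=\sum_j\norm{f_j\eta}_{p'}^{p'}\le\norm\eta_{p'}^{p'}\qquad(\eta\in L^{p'}(G))\,.
\]
For each $V\in\V$, we have $\abs{\duality{f_j}{\Lambda_{s_j,V}}}\le\norm{\xi_V}_p\norm{P(T_j)'\xi_V}_{p'}$, and so \eqref{row} gives
\[
\Big(\sum_j\abs{\duality{f_j}{\Lambda_{s_j,V}}}^{p'}\Big)^{1/p'}\le C\norm{\xi_V}_p\norm{\xi_V}_{p'}\le2C\,.
\]
The first claim follows on taking the limit over $V$.

We \emph{claim} next that $\{s^{-1}\cdot\Lambda_s:s\in G\}$ is $(p,q)$-multi-bounded. For $s\in G$ and $V\in\V$, set
\[
\zeta_{s,V}=\rho_2(s^{-1})\lambda(s^{-1})\xi_V\,,\qquad\text{so that}\qquad\zeta_{s,V}(x)=\Delta(s)^{-1/2}\xi_V(sxs^{-1})\quad(x\in G)\,.
\]
This function belongs to $C_{00}(G)$, is supported in $s^{-1}Vs$, and has norm $1$ in $L^2(G)$. Further, $\rho_2(s^{-1})\xi_V=\lambda(s)\zeta_{s,V}$. For $f\in\X$, we use \eqref{covariance}, and then \eqref{balance} with $t=s^{-1}$, to see that
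\begin{equation}\label{moved}
\begin{aligned}
\duality f{s^{-1}\cdot\Lambda_{s,V}}&=\duality{P(\lambda(s)M_f)\lambda(s^{-1})\xi_V}{\xi_V}\\
&=\duality{P(\lambda(s)M_f)\zeta_{s,V}}{\lambda(s)\zeta_{s,V}}\\
&=\duality{\lambda(s^{-1})P(\lambda(s)M_f)\zeta_{s,V}}{\zeta_{s,V}}\,.
\end{aligned}
\end{equation}

Now take $s_1,\dots,s_n\in G$ and $f_1,\dots,f_n\in\X$ with $\sum_j\abs{f_j}^p\le1$, and set
\[
S_j=\lambda(s_j^{-1})P(\lambda(s_j)M_{f_j})\in\CV_p(G)\qquad(j=1,\dots,n)\,.
\]
Since $\sum_j\norm{\lambda(s_j)M_{f_j}\xi}_p^p\le\norm\xi_p^p$ for each $\xi\in L^p(G)$, it follows from \eqref{column} that $S_1,\dots,S_n$ satisfy \eqref{hyp}. For all sufficiently small $V\in\V$, each of the finitely many sets $s_j^{-1}Vs_j$ is contained in $U$. For such $V$, equation \eqref{moved} and Proposition \ref{key} show that
\[
\Big(\sum_j\abs{\duality{f_j}{s_j^{-1}\cdot\Lambda_{s_j,V}}}^q\Big)^{1/q}=\Big(\sum_j\abs{\duality{S_j\zeta_{s_j,V}}{\zeta_{s_j,V}}}^q\Big)^{1/q}\le\kappa\,C\,.
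\]
The bound does not depend on $V$, on $n$, or on $s_1,\dots,s_n$, and so the second claim follows on taking the limit over $V$.

The result is now a consequence of Theorem \ref{twosets}.
\end{proof}

\begin{theorem}\label{complemented}
Let $G$ be a locally compact group, and suppose that $1<p<\infty$ and $p\neq2$. Then there is a $p$-completely bounded projection from $\B(L^p(G))$ onto $\CV_p(G)$ if and only if $G$ is amenable. In this case, the projection $P$ can be chosen with $\norm P_{\pcb}=1$.
\end{theorem}

\begin{proof}
A projection onto $\CV_p(G)$ fixes each $\lambda(s)$, and so the `only if' part is Theorem \ref{main} with $\X=L^\infty(G)$.

The converse is the usual averaging argument. Let $\Lambda$ be a left-invariant mean on $L^\infty(G)$. For $T\in\B(L^p(G))$, $\xi\in L^p(G)$, and $\eta\in L^{p'}(G)$, the function
\[
F_{T,\xi,\eta}:t\mapsto\duality{\rho_p(t)T\rho_p(t^{-1})\xi}{\eta}
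\]
is continuous on $G$, and is bounded by $\norm T\norm\xi_p\norm\eta_{p'}$. Thus we can define $P(T)\in\B(L^p(G))$ by
\begin{equation}\label{average}
\duality{P(T)\xi}{\eta}=\duality{F_{T,\xi,\eta}}{\Lambda}\,.
\end{equation}
Replacing $P(T)$ by $\rho_p(s)P(T)\rho_p(s^{-1})$ in this formula replaces $F_{T,\xi,\eta}$ by its left translate $t\mapsto F_{T,\xi,\eta}(st)$, and so $P(T)\in\CV_p(G)$. If $T\in\CV_p(G)$, then $F_{T,\xi,\eta}$ is constant, and so $P(T)=T$. Finally, for a matrix $[T_{ij}]$ and unit vectors $(\xi_j)\in\ell^{\,p}_n(L^p(G))$ and $(\eta_i)\in\ell^{\,p'}_n(L^{p'}(G))$, the function $\sum_{i,j}F_{T_{ij},\xi_j,\eta_i}$ is bounded by $\norm{[T_{ij}]}$. Hence $\norm P_{\pcb}=1$.
\end{proof}

\section{Amenability of $\PF_p(G)$ and Connes-amenability of $\PM_p(G)$}\label{algebras}

\noindent To apply Theorem \ref{main}, we must pass from amenability to a projection. For this we follow the construction of quasi-expectations by Bunce and Paschke \cite{BP}, keeping track of the matrix norms.

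\begin{proposition}\label{quasi}
Let $E$ be an $L^p$-space, where $1<p<\infty$, and let $A$ be a closed subalgebra of $\B(E)$. Suppose either that $A$ is amenable, or that $A$ is weak$^*$-closed and Connes-amenable. Then there is a $p$-completely bounded projection from $\B(E)$ onto $A^c$.
\end{proposition}

\begin{proof}
Let $Y$ be the Banach space of $p$-completely bounded maps from $\B(E)$ to itself, with the norm $\norm\cdot_{\pcb}$. It is a Banach $A$-bimodule for the operations
\[
(a\cdot\Phi)(T)=a\,\Phi(T)\,,\qquad(\Phi\cdot a)(T)=\Phi(T)\,a\,.
\]
Let $X$ be the closed submodule of the maps that vanish on $A^c$. For $T\in\B(E)$, $\xi\in E$, and $\eta\in E'$, define $\omega_{T,\xi,\eta}\in X'$ by $\omega_{T,\xi,\eta}(\Phi)=\duality{\Phi(T)\xi}{\eta}$, and let $X_*$ be the closed linear span of these functionals.

Since $E$ is reflexive, closed balls in $\B(E)$ are compact in the weak operator topology. The conditions that define the closed unit ball of $X$ are preserved under pointwise limits in this topology, and so, by Tychonoff's theorem, this ball is compact for the topology induced by the functionals $\omega_{T,\xi,\eta}$. Hence $X=(X_*)'$, by the criterion of \S2.1. We have
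\begin{equation}\label{normal}
\omega_{T,\xi,\eta}(a\cdot\Phi)=\duality{a\Phi(T)\xi}{\eta}=\omega_{T,\xi,a'\eta}(\Phi)\,,\qquad
\omega_{T,\xi,\eta}(\Phi\cdot a)=\duality{\Phi(T)a\xi}{\eta}=\omega_{T,a\xi,\eta}(\Phi)\,,
\end{equation}
and so $X$ is a dual Banach $A$-bimodule.

Let $\iota\in Y$ be the identity map, and set $D(a)=a\cdot\iota-\iota\cdot a$ for $a\in A$. Then $D(a)(T)=aT-Ta$, and so $D$ is a continuous derivation from $A$ into $X$.

Suppose that $A$ is weak$^*$-closed. The expressions in \eqref{normal}, and also $\omega_{T,\xi,\eta}(D(a))$, are weak$^*$-continuous functions of $a$. The weak$^*$-continuous functionals form a norm-closed subspace of $A'$, and so this remains true when $\omega_{T,\xi,\eta}$ is replaced by an arbitrary element of $X_*$. Thus $X$ is normal and $D$ is weak$^*$-continuous.

Under either hypothesis, therefore, there exists $\Phi\in X$ with $D(a)=a\cdot\Phi-\Phi\cdot a$ for each $a\in A$. Set $P=\iota-\Phi\in Y$. Then $a\cdot P=P\cdot a$ for each $a\in A$, which says that $P$ takes its values in $A^c$. Since $\Phi$ vanishes on $A^c$, the map $P$ is the identity there.
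\end{proof}

\begin{theorem}\label{between}
Let $G$ be a locally compact group, and suppose that $1<p<\infty$ and $p\neq2$. Let $A$ be a closed subalgebra of $\CV_p(G)$ that contains $\PF_p(G)$. Suppose either that $A$ is amenable, or that $A$ is weak$^*$-closed and Connes-amenable. Then $G$ is amenable.
\end{theorem}

\begin{proof}
By Proposition \ref{quasi}, there is a $p$-completely bounded projection $Q$ from $\B(L^p(G))$ onto $A^c$. Each $\lambda(s)$ is a strong limit of operators in $\lambda(L^1(G))$, and $A\subset\CV_p(G)$. Hence
\[
\rho_p(G)\subset A^c\subset\lambda(G)^c\,.
\]
Define $J$ on $L^p(G)$ by $(J\xi)(x)=\Delta(x)^{-1/p}\xi(x^{-1})$. Then $J$ is an isometry, $J^2$ is the identity, and $J\lambda(s)J=\rho_p(s)$ for each $s\in G$. Set
\[
P(T)=J\,Q(JTJ)\,J\qquad(T\in\B(L^p(G)))\,.
\]
The map $P$ is $p$-completely bounded, and its range is contained in $J\lambda(G)^cJ=\CV_p(G)$. Further, $P(\lambda(s))=JQ(\rho_p(s))J=\lambda(s)$ for each $s\in G$. By Theorem \ref{main}, $L^\infty(G)$ has a left-invariant mean.
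\end{proof}

The next corollary applies, for example, to the universal $L^p$-completions of $L^1(G)$ studied in \cite{GT}.

\begin{corollary}
Suppose that $1<p<\infty$ and $p\neq2$. Let $A$ be the completion of $L^1(G)$ in an algebra norm $\norm\cdot$ such that $\norm{\lambda(g)}_{\B(L^p(G))}\le\norm g\le\norm g_1$ for each $g\in L^1(G)$. Then $A$ is amenable if and only if $G$ is amenable.
\end{corollary}

\begin{proof}
The natural homomorphisms $L^1(G)\to A\to\PF_p(G)$ have dense range. Now apply Johnson's theorem and Theorem \ref{between}.
\end{proof}

We can now gather our characterizations into one statement.

\begin{theorem}\label{summary}
Suppose that $1<p<\infty$ and $p\neq2$. For every locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $G$ is amenable;
\item[{\rm(b)}] $\PF_p(G)$ is amenable;
\item[{\rm(c)}] $\PM_p(G)$ is Connes-amenable;
\item[{\rm(d)}] $\CV_p(G)$ is Connes-amenable;
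\item[{\rm(e)}] $\CV_p(G)$ is the range of a $p$-completely bounded projection on $\B(L^p(G))$;
\item[{\rm(f)}] $\CV_p(G)$ is the range of a projection $P$ on $\B(L^p(G))$ with $\norm P_{\pcb}=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Johnson's theorem shows that (a) implies (b), and (b) implies (c) by weak$^*$-density. Since $\CV_p(G)=\PM_p(G)$ for amenable groups, (a) also implies (d). Each of (c) and (d) implies (a), by Theorem \ref{between}. The equivalence of (a), (e), and (f) is Theorem \ref{complemented}.
\end{proof}

\begin{remark}
For $p=2$, the non-amenable group $SL(2,\mathbb R)$ satisfies each of (b)--(f). For $p=1$, the equivalence of (a) and (b) is Johnson's theorem, because $\PF_1(G)=L^1(G)$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{main} uses $p$-complete boundedness only through the row and column estimates \eqref{column} and \eqref{row}. We do not know whether, for $p\ne2$, a merely bounded projection would suffice in (e).
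\end{remark}

\section{Co-amenable subgroups}\label{coamenable}

\noindent Let $H$ be a closed subgroup of $G$, and let $\X_H$ consist of the elements of $L^\infty(G)$ that are fixed under right translation by each element of $H$. This is an invariant algebra, the usual copy of $L^\infty(G/H)$ in $L^\infty(G)$. The subgroup $H$ is \emph{co-amenable} in $G$ if $\X_H$ has a left-invariant mean; see Eymard \cite{Eymard}.

For discrete groups and $p=2$, Monod and Popa \cite{MP} showed that co-amenability is equivalent to the existence of a conditional expectation from the basic construction $\rho_2(H)^c$ onto $\VN(G)$. That equivalence fails for general locally compact groups, even when $H=\{e\}$. Once again, no restriction on $G$ is required for the other exponents.

\begin{theorem}
Let $H$ be a closed subgroup of a locally compact group $G$, and suppose that $1<p<\infty$ and $p\neq2$. Then $H$ is co-amenable in $G$ if and only if there is a $p$-completely bounded projection from $\rho_p(H)^c$ onto $\CV_p(G)$. In this case, the projection $P$ can be chosen with $\norm P_{\pcb}=1$.
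\end{theorem}

\begin{proof}
For $f\in\X_H$ and $s\in G$, both $M_f$ and $\lambda(s)$ commute with $\rho_p(H)$, and so $\Sp_p(\X_H)\subset\rho_p(H)^c$. Thus a $p$-completely bounded projection restricts to a map that satisfies the hypotheses of Theorem \ref{main}, and $\X_H$ has a left-invariant mean.

Conversely, let $\Lambda$ be a left-invariant mean on $\X_H$. For $T\in\rho_p(H)^c$, the functions $F_{T,\xi,\eta}$ in the proof of Theorem \ref{complemented} satisfy $F_{T,\xi,\eta}(th)=F_{T,\xi,\eta}(t)$ for $t\in G$ and $h\in H$, and so they belong to $\X_H$. Hence \eqref{average} defines a map $P$ on $\rho_p(H)^c$. The same verification as before shows that $P$ is a projection onto $\CV_p(G)$ with $\norm P_{\pcb}=1$.
\end{proof}

\end{document}
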